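\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PL}{P^\lambda}
\newcommand{\HL}{H^\lambda}

\begin{document}
\title[Reversible involutive walks]{A short proof of the characterisation
of reversible involutive walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Britnell and Wildon showed that, among the involutive random walks whose
down-step matrix is diagonalized by Pascal's Triangle, three families of
binomially weighted walks are characterised by the reversibility of the walk
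and all its truncations. We give a short, self-contained proof. It assumes
only that the walk itself is reversible, and so also establishes their
conjecture that the hypothesis on truncations is redundant. The three families
arise from one formula, which also gives their invariant distributions and
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove and strengthen the classification of reversible
involutive walks due to Britnell and Wildon \cite[Theorem~1.8]{BW}. The proof
has two steps. Adding the detailed balance equations three at a time shows that
reversibility is inherited by the truncations of a walk. Multiplying four of
the resulting equations then shows that the ratios
$\lambda_{d+1}/(\lambda_d-\lambda_{d+1})$, formed from the anti-diagonal
entries $\lambda_d$ of the transition matrix, are in arithmetic progression.
The three families in the classification correspond to a positive, zero or
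negative common difference. All numbered references to \cite{BW}, and all
comments on its details, concern the arXiv version.

\subsubsection*{Setup}
Fix $n \ge 2$ and put $N = n-1$. The states of our walks are $0,1,\ldots,N$,
and these also index the rows and columns of matrices. Put $x^\star = N-x$. Let
$J$ be the permutation matrix of $x \mapsto x^\star$ and let $B$ have entries
$B_{xy} = \binom{x}{y}$. For a real sequence
$\lambda = (\lambda_0,\ldots,\lambda_N)$, set
\[ \HL = B\,\mathrm{Diag}(\lambda_0,\ldots,\lambda_N)\,B^{-1},
   \qquad \PL = \HL J. \]
The \emph{binomial transform} $\HL$ is lower-triangular with
diagonal~$\lambda$. When it is stochastic, $\PL$ is the transition matrix of an
\emph{involutive walk}: from $x$ the walk makes a down-step to $y \le x$ with
probability $\HL_{xy}$, and its new state is~$y^\star$.

\begin{definition}\label{defn:rev}
A stochastic matrix $P$ is \emph{reversible} if the detailed balance equations
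$\pi_x P_{xz} = \pi_z P_{zx}$ have a solution with every $\pi_x > 0$. The
stochastic matrix $\PL$ is \emph{globally reversible} if its top-right
$m \times m$ submatrix is reversible for $1 \le m \le n$.
\end{definition}

Strict positivity is needed for the theorem of \cite{BW} to hold. In
\S\ref{sec:zeros} we determine exactly how that theorem changes if $\pi$ may
have zeros.

\subsubsection*{Binomial weights}
A \emph{weight} $\gamma$ consists of numbers $\gamma_{[y,x]} \ge 0$ for
$0 \le y \le x \le N$, not all zero for any fixed~$x$. Let $H(\gamma)$ be the
lower-triangular stochastic matrix whose row $x$ is proportional to these
numbers, and let $P(\gamma) = H(\gamma)J$.

\begin{definition}\label{defn:weights}
The \emph{binomial weights} are
\begin{align*}
\gamma^{(a,b)}_{[y,x]} &= \binom{a+y}{y}\binom{b+x-y}{x-y}
  && \text{for $a, b > -1$,} \\
\gamma^{(c)}_{[y,x]} &= \binom{x}{y}c^{x-y}
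  && \text{for $c > 0$,} \\
\delta^{(a',b')}_{[y,x]} &= \binom{a'-1}{y}\binom{b'-1}{x-y}
  && \text{for $a' > N$, $\,b' \in (N,\infty) \cup \{2,3,\ldots\}$.}
\end{align*}
\end{definition}

The range for $a'$ and $b'$ is that of \cite[Lemma~7.2]{BW}.

\subsubsection*{Main results}
The classification is as follows.

\begin{theorem}\label{thm:main}
Let $n \ge 3$ and let $\PL$ be stochastic. Then these conditions are
equivalent:
\begin{itemize}
\item[(i)] $\PL$ is reversible;
\item[(ii)] $\PL$ is globally reversible;
\item[(iii)] either $\PL = J$, or $\PL = P(\gamma)$ for a binomial
weight~$\gamma$.
\end{itemize}
In the last case $\PL$ determines the family and the parameters of~$\gamma$.
\end{theorem}

Theorem~1.8 of \cite{BW} is the equivalence of (ii) and (iii), with uniqueness,
under the hypothesis that $0$ is accessible from every state. This hypothesis
excludes $J$, under which the state $1$ never reaches~$0$. The equivalence of
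(i) and (iii) is Conjecture~1.9 of \cite{BW}, checked there by computer for
$n \le 8$. We know of no earlier proof of it.

On the way we recover the description of these walks in
\cite[Theorem~1.5]{BW}.

\begin{theorem}\label{thm:spectrum}
Let $\gamma$ be a binomial weight. Then $P(\gamma) = \PL$, with $\lambda$ as in
the table below. The walk is reversible, irreducible and aperiodic, hence
recurrent and ergodic. Its unique invariant distribution is proportional to the
tabulated~$\pi$, and its eigenvalues are $(-1)^d\lambda_d$ for
$0 \le d \le N$.
\[ \renewcommand{\arraystretch}{1.7}
\begin{array}{c@{\qquad}c@{\qquad}c} \hline
\gamma & \pi_x & \lambda_d \\ \hline
\gamma^{(a,b)} & \binom{a+x^\star}{x^\star}\binom{a+b+1+x}{x}
  & \binom{a+d}{d} \big/ \binom{a+b+1+d}{d} \\
\gamma^{(c)} & \binom{N}{x}(c+1)^x & (c+1)^{-d} \\
\delta^{(a',b')} & \binom{a'-1}{x^\star}\binom{a'+b'-2}{x}
  & \binom{a'-1}{d} \big/ \binom{a'+b'-2}{d} \\ \hline
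\end{array} \]
\end{theorem}

The middle row corrects two slips in the statement in \cite{BW}, which has
$\bigl((c+1)/c\bigr)^x$ in place of $(c+1)^x$ and $c^{-d}$ in place of
$(c+1)^{-d}$.

\subsubsection*{Earlier work}
The only previous proof of the classification known to us is in
\cite[\S7]{BW}. It builds on \S\S3--6 of that paper and establishes a four-case
proposition by induction on~$n$. The base case and the boundary case
$\lambda_2 = 2\lambda_1-1$ have their own arguments, and the inductive step
takes the three families in turn. We borrow from it the choice of a $4$-cycle.
What is new here is Lemma~\ref{lemma:descent}, which removes the global
hypothesis, and the observation in Lemma~\ref{lemma:AP} that the cycle equation
can be solved outright. Neither lemma distinguishes between the families.

The formula for the entries of $\HL$ and the triangularization of $\PL$ in
\S\ref{sec:arrays} are due to Ochiai, Sasada, Shirai and Tsuboi \cite{OSST},
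who also noted the link with exchangeable binary sequences. The irreducibility
argument is from \cite[\S3]{BW}. We include the short proofs. The product
formula in \S\ref{sec:urn} is the classical law of the urn of Eggenberger and
P\'olya \cite{EP}. Our approach was suggested by the characterisations of the
Dirichlet distribution by Darroch and Ratcliff \cite{DR} and Fabius
\cite{Fabius}, of which Theorem~\ref{thm:main} may be seen as a finite
analogue. Deducing linearity from a symmetry of three-valued exchangeable
sequences is also in the spirit of W.\,E.~Johnson's argument, described in
\cite{Zabell}. No result from these papers is assumed below.

\subsubsection*{Outline}
In \S\ref{sec:arrays} we express $\PL$ and its detailed balance equations in
terms of the difference table of~$\lambda$. In \S\ref{sec:urn} we unify the
binomial weights and prove Theorem~\ref{thm:spectrum}. The two steps described
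above, and the proof of Theorem~\ref{thm:main}, are in \S\ref{sec:main}. The
supplementary \S\ref{sec:zeros} is not needed for either theorem.

\section{Binomial transforms and Pascal arrays}\label{sec:arrays}

Throughout, $i$, $j$, $k$ are non-negative integers. A \emph{Pascal array} is a
family of real numbers $F(j,k)$, for $j+k \le N$, such that
\begin{equation}\label{eq:pascal}
F(j,k) = F(j+1,k) + F(j,k+1) \qquad \text{whenever $j+k < N$.}
\end{equation}
Any values on the edge $k=0$ extend uniquely to a Pascal array, by taking
differences. So do any values on the edge $j+k=N$, by taking sums.
\emph{From now on $F$ is the Pascal array with $F(j,0) = \lambda_j$.}

\begin{lemma}\label{lemma:entries}
We have $\HL_{xy} = \binom{x}{y}F(y,x-y)$ for $y \le x$. The matrix $\PL$ is
stochastic if and only if $\lambda_0 = 1$ and $F \ge 0$. Its eigenvalues are
$(-1)^d\lambda_d$ for $0 \le d \le N$.
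\end{lemma}

\begin{proof}
Let $v(d)$ be column $d$ of $B$, so that $\HL$ is the unique matrix sending
each $v(d)$ to $\lambda_d v(d)$. For $d \le x \le N$, applying
\eqref{eq:pascal} $x-d$ times gives
$\lambda_d = \sum_{y=d}^x \binom{x-d}{y-d}F(y,x-y)$. Multiplying by
$\binom{x}{d}$, we get
\[ \lambda_d\binom{x}{d} = \sum_{y=0}^x \binom{x}{y}F(y,x-y)\binom{y}{d}. \]
Both sides vanish if $x<d$, so this identifies the entries of $\HL$. Since
$v(0)$ is the all-ones vector, every row sum is $\lambda_0$, which gives the
second claim. Finally, $(Jv(d))_x = \binom{N-x}{d}$ differs from
$(-1)^d\binom{x}{d}$ by a polynomial in $x$ of degree less than~$d$. Hence in
the basis $v(0),\ldots,v(N)$ the matrix $\HL J$ is triangular with diagonal
entries $(-1)^d\lambda_d$.
\end{proof}

\begin{lemma}\label{lemma:balance}
Write $\pi_{i^\star} = \binom{N}{i}u_i$. The detailed balance equations for
$\PL$ and $\pi$ are equivalent to
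\begin{equation}\label{eq:balance}
u_i F(j,k) = u_j F(i,k) \qquad \text{whenever $i+j+k = N$.}
\end{equation}
\end{lemma}

\begin{proof}
We have $\PL_{i^\star j^\star} = \HL_{N-i,\,j}$. If $i+j > N$ then this entry
and $\PL_{j^\star i^\star}$ are both zero. If $i+j+k = N$ then, by
Lemma~\ref{lemma:entries},
\[ \pi_{i^\star}\PL_{i^\star j^\star}
   = \frac{N!}{i!\,j!\,k!}\,u_i F(j,k), \]
and the multinomial coefficient is symmetric in $i$ and~$j$.
\end{proof}

\begin{lemma}\label{lemma:irreducible}
If $\PL$ is stochastic and all the entries $F(j,0)$ and $F(j,1)$ are positive,
then the walk is irreducible and aperiodic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:entries}, $\PL_{xz} > 0$ whenever $x+z \in \{N,N+1\}$. So
for $x < N$ the walk can follow the path $x$, $x^\star$, $x+1$ in either
direction, and it can step from $\lceil N/2 \rceil$ to itself.
\end{proof}

\section{The P\'olya urn and the proof of Theorem~\ref{thm:spectrum}}
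\label{sec:urn}

Let $s$ and $t$ be real numbers such that
\begin{equation}\label{eq:positive}
s+dt > 0 \qquad \text{for $0 \le d < N$.}
\end{equation}
Write $r^{[j]} = r(r+t)\cdots\bigl(r+(j-1)t\bigr)$, with $r^{[0]} = 1$. Let
$P^{s,t}$ denote the matrix $\PL$ for the sequence
\begin{equation}\label{eq:lambda}
\lambda_d = s^{[d]} \big/ (s+1)^{[d]}.
\end{equation}
We call $(s,t)$ \emph{admissible} if \eqref{eq:positive} holds and
$1^{[k]} \ge 0$ for $0 \le k \le N$.

\begin{lemma}\label{lemma:urn}
Assume \eqref{eq:positive}. The Pascal array of \eqref{eq:lambda} is
\begin{equation}\label{eq:urn}
F(j,k) = \frac{s^{[j]}\,1^{[k]}}{(s+1)^{[j+k]}}.
\end{equation}
The matrix $P^{s,t}$ is stochastic if and only if $(s,t)$ is admissible. It is
then reversible, with $\pi_x = \binom{N}{x}s^{[x^\star]}(s+1)^{[x]}$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:urn} equals $\lambda_j$ when $k=0$, and it
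satisfies \eqref{eq:pascal} because $(s+jt)+(1+kt) = s+1+(j+k)t$. By
\eqref{eq:positive} it has the sign of $1^{[k]}$, so
Lemma~\ref{lemma:entries} gives the second claim. For the third, take
$u_i = s^{[i]}(s+1)^{[N-i]} > 0$. Both sides of \eqref{eq:balance} are then
$s^{[i]}s^{[j]}1^{[k]}$.
\end{proof}

\begin{lemma}\label{lemma:dictionary}
The substitutions
\begin{align*}
(a,b) &= (s/t-1,\ 1/t-1) && \text{if $t>0$,} \\
c &= 1/s && \text{if $t=0$,} \\
(a',b') &= (1-s/t,\ 1-1/t) && \text{if $t<0$}
\end{align*}
put the admissible pairs in bijection with the parameters in
Definition~\ref{defn:weights}. If $(s,t)$ corresponds to the weight $\gamma$
then $P^{s,t} = P(\gamma)$.
\end{lemma}

\begin{proof}
For $t \ge 0$, admissibility says only that $s>0$, and this gives the first two
ranges. Let $t<0$, so that $b'$ ranges over $(1,\infty)$. Then
\eqref{eq:positive} says that $s+(N-1)t>0$, that is, $a'>N$. Also
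$1^{[k]} = (-t)^k(b'-1)\cdots(b'-k)$. These products are non-negative for all
$k \le N$ exactly when all the factors are positive or the first non-positive
factor is zero, that is, when $b'>N$ or $b'$ is an integer. This gives the
third range.

By Lemma~\ref{lemma:entries} and \eqref{eq:urn}, row $x$ of $\HL$ is
proportional to
\begin{equation}\label{eq:row}
\frac{s^{[y]}}{y!}\cdot\frac{1^{[x-y]}}{(x-y)!}.
\end{equation}
If $t=0$ this is $s^x\gamma^{(c)}_{[y,x]}/x!$. If $t \neq 0$ then
\begin{equation}\label{eq:binomial}
\frac{r^{[j]}}{j!} = t^j\binom{r/t-1+j}{j} = (-t)^j\binom{-r/t}{j},
\end{equation}
so \eqref{eq:row} is $t^x\gamma^{(a,b)}_{[y,x]}$ for $t>0$ and
$(-t)^x\delta^{(a',b')}_{[y,x]}$ for $t<0$. The stochastic matrices $\HL$ and
$H(\gamma)$ therefore have proportional rows, and so are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Lemma~\ref{lemma:dictionary}, $P(\gamma) = P^{s,t}$ for an admissible pair.
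By \eqref{eq:urn}, $F(j,k)>0$ for $k \le 1$, so
Lemma~\ref{lemma:irreducible} applies. Lemma~\ref{lemma:urn} gives
reversibility and the invariant distribution, and Lemma~\ref{lemma:entries}
gives the eigenvalues. The table follows from \eqref{eq:binomial} when
$t \neq 0$, since $(s+1)/t$ is $a+b+2$ or $-(a'+b'-2)$, and from
$(s+1)/s = c+1$ when $t=0$.
\end{proof}

\section{Reversibility and the proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Adding the detailed balance equations}
Our first step extends \eqref{eq:balance} from $i+j+k = N$ to $i+j+k \le N$.

\begin{lemma}\label{lemma:descent}
Suppose that $u_0,\ldots,u_N$ satisfy \eqref{eq:balance}, and let $U$ be the
Pascal array with $U(i,N-i) = u_i$. Then
\begin{equation}\label{eq:key}
U(i,j+k)F(j,k) = U(j,i+k)F(i,k) \qquad \text{whenever $i+j+k \le N$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $T(i,j,k) = U(i,j+k)F(j,k)$. We must show that $T$ is symmetric in $i$
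and~$j$. For $i+j+k = N$ this is \eqref{eq:balance}. For $i+j+k<N$, using
\eqref{eq:pascal} first for $F$ and then for $U$ gives
\begin{align*}
T(i+1,j,k) &+ T(i,j+1,k) + T(i,j,k+1) \\
&= \bigl( U(i+1,j+k) + U(i,j+k+1) \bigr) F(j,k) = T(i,j,k).
\end{align*}
The symmetry follows by downward induction on $i+j+k$.
\end{proof}

The entries of $U$ are non-empty sums of the $u_i$, so $U$ is strictly positive
if the $u_i$ are.

\begin{remark}
The lemma has a probabilistic meaning. Let $i^\star$ and $j^\star$ be
consecutive states of the stationary walk. Colour $N$ points uniformly at
random so that $i$ are red, $j$ are blue and the rest are white. Reversibility
says that the law of the colouring is unchanged by swapping red and blue. This
remains true when some of the points are ignored, and $T$ gives the law of the
colouring of the others.
\end{remark}

\subsection{Multiplying the detailed balance equations}
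Our second step eliminates $U$ from \eqref{eq:key} by going round the $4$-cycle
of \cite[\S7.4]{BW}.

\begin{lemma}\label{lemma:AP}
Let $N \ge 2$. If $\PL$ is stochastic and reversible, then either $\PL = J$ or
$\PL = P^{s,t}$ for an admissible pair $(s,t)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:balance} and~\ref{lemma:descent}, \eqref{eq:key} holds
with $U>0$. Its case $i=0$ shows that $F(j,k)$ is a positive multiple of
$F(0,k)$. Since $F(0,0)=1$, every $F(j,0)$ is positive. If $F(0,1)=0$ then
every $F(j,1) = \lambda_j-\lambda_{j+1}$ is zero, so $\HL$ is the identity and
$\PL=J$. Otherwise every $F(j,1)$ is positive, and we may define
\[ s_d = \frac{F(d+1,0)}{F(d,1)}
       = \frac{\lambda_{d+1}}{\lambda_d-\lambda_{d+1}} > 0
   \qquad \text{for $0 \le d < N$.} \]

Fix $d$ with $0 \le d \le N-2$ and put $w_i = U(i,d+2-i)$. Four of the
equations \eqref{eq:key} with $i+j+k = d+2$ are
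\begin{align*}
w_0F(d+1,1) &= w_{d+1}F(0,1), & w_{d+1}F(1,0) &= w_1F(d+1,0), \\
w_1F(d,1) &= w_dF(1,1), & w_dF(0,2) &= w_0F(d,2).
\end{align*}
When they are multiplied together the $w_i$ cancel, leaving
\begin{align*}
\frac{F(1,0)F(0,2)}{F(0,1)F(1,1)}
&= \frac{F(d+1,0)F(d,2)}{F(d,1)F(d+1,1)} \\
&= \frac{F(d+1,0)}{F(d+1,1)} - \frac{F(d+1,0)}{F(d,1)}
 = 1 + s_{d+1} - s_d.
\end{align*}
The last two equalities use $F(d,2) = F(d,1)-F(d+1,1)$ and
$F(d+1,0) = F(d+1,1)+F(d+2,0)$, respectively.

The left-hand side is independent of~$d$. Hence there are $s$ and $t$ with
$s_d = s+dt$ for $0 \le d < N$, and \eqref{eq:positive} holds. Since
$\lambda_0=1$ and $\lambda_{d+1}/\lambda_d = s_d/(s_d+1)$, the sequence
$\lambda$ is \eqref{eq:lambda}. Thus $\PL = P^{s,t}$. As this matrix is
stochastic, $(s,t)$ is admissible by Lemma~\ref{lemma:urn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
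Lemmas~\ref{lemma:AP} and~\ref{lemma:dictionary} show that (i) implies (iii).
The converse holds by Theorem~\ref{thm:spectrum} and the symmetry of~$J$.

Clearly (ii) implies (i). Assume (i) and let $0 \le m \le N$. By
Lemma~\ref{lemma:entries}, the top-right $(m+1)\times(m+1)$ submatrix of $\PL$
is the stochastic matrix $P^{(\lambda_0,\ldots,\lambda_m)}$, whose Pascal array
is a restriction of~$F$. The equations \eqref{eq:key} with $i+j+k=m$ say that
the positive numbers $U(i,m-i)$ solve \eqref{eq:balance} for this matrix. This
proves (ii).

Finally, the anti-diagonal $\lambda$ of $P^{s,t}$ determines
$s = \lambda_1/(1-\lambda_1)$ and $s+t = \lambda_2/(\lambda_1-\lambda_2)$.
Uniqueness now follows from Lemma~\ref{lemma:dictionary}.
\end{proof}

\subsection{The parameters in terms of the eigenvalues}
The more explicit form of the classification in \cite[Proposition~7.3]{BW} is
obtained by a change of variables. With $\mu=\lambda_1$ and $\nu=\lambda_2$ we
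have
\[ s = \frac{\mu}{1-\mu}, \qquad
   t = \frac{\nu-\mu^2}{(1-\mu)(\mu-\nu)}, \qquad
   \nu = \mu\,\frac{s+t}{s+1+t}. \]
So the sign of $\nu-\mu^2$ decides the family, and
Lemma~\ref{lemma:dictionary} gives the parameters. For fixed $\mu$, the value
of $\nu$ increases with~$t$. An integer value $b'=m$ corresponds to
$t=-1/(m-1)$, that is, to $\nu = \mu(m\mu-1)/(m-2+\mu)$. Condition
\eqref{eq:positive} then reads $m-1 > (n-2)(1-\mu)/\mu$, which for $m<n$ forces
$\mu>\frac12$.

\begin{example}
Let $n=10$ and $\mu=\frac23$, as in \cite[Example~7.4]{BW}. Then $s=2$, and
\eqref{eq:positive} says that $t>-\frac14$. The admissible $t$ are therefore
all $t>-\frac18$, together with $-\frac18$, $-\frac17$, $-\frac16$ and
$-\frac15$. The last four give the exceptional values
$\nu = \frac{10}{23}$, $\frac{13}{30}$, $\frac{22}{51}$, $\frac37$ found there.
\end{example}

\section{What if the invariant distribution has zeros?}\label{sec:zeros}

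One might hope that the accessibility of $0$ makes the positivity in
Definition~\ref{defn:rev} automatic. This is not quite so.

\begin{example}\label{ex:zeros}
Let $n \ge 3$ and $\lambda = (1,\mu,\ldots,\mu)$, where $0<\mu<1$. The walk
steps from $x$ to $x^\star$ with probability $\mu$, and otherwise to~$N$. Thus
$0$ is accessible from every state, and $(\mu,0,\ldots,0,1)$ solves the
detailed balance equations. The top-right submatrices have the same form. But
the walk cannot leave $\{0,N\}$, so it is reducible and does not come from a
binomial weight. (In particular, accessibility of $0$ does not imply
irreducibility, contrary to \cite[Proposition~6.3]{BW}.)
\end{example}

If zeros are allowed, this is the only family that must be added to
\cite[Theorem~1.8]{BW}.

\begin{proposition}
Let $n \ge 3$ and let $\PL$ be stochastic, with $0$ accessible from every
state. If the detailed balance equations are solved by a probability
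distribution $\pi$ having a zero entry, then $\lambda$ is as in
Example~\ref{ex:zeros}.
\end{proposition}

\begin{proof}
By detailed balance the walk cannot leave the support of~$\pi$. So the walk is
reducible, and the support contains $0$ and hence also $0^\star = N$. Take $U$
as in Lemma~\ref{lemma:descent}. The arrays $U$ and $F$ are non-negative, so by
\eqref{eq:pascal} they are weakly decreasing in each variable. Thus
$U(0,j) \ge U(0,N) = \pi_N > 0$ and $U(j,0) \ge U(N,0) = \pi_0 > 0$. Now
\eqref{eq:key} at $(0,j,0)$ shows that every $F(j,0)$ is positive. Also
$F(0,1)>0$, since otherwise every $F(j,1)$ vanishes and $\PL=J$, contrary to
accessibility. By \eqref{eq:key} at $(0,j,1)$ and $(1,j,0)$, for each $j<N$ the
numbers $F(j,1)$, $U(j,1)$ and $U(1,j)$ are either all zero or all positive.

By Lemma~\ref{lemma:irreducible} there is $j \le N-2$ with $F(j,1)>0$ and
$F(j+1,1)=0$. Then $U(1,j+1)=0$, while $U(j,2) = U(j,1)-U(j+1,1) > 0$. So
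\eqref{eq:key} at $(1,j,1)$, namely $U(1,j+1)F(j,1) = U(j,2)F(1,1)$, gives
$F(1,1)=0$. Hence $F(d,1)=0$ for $1 \le d < N$, and
$\lambda_1 = \cdots = \lambda_N$. The common value lies strictly between $0$
and $1$ because $F(1,0)$ and $F(0,1)$ are positive.
\end{proof}

\end{document}
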